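\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{A short proof of the asymptotic dimension bound\\ for intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Norin proved that intersection graphs of space-filling set systems in a metric space of
Assouad-Nagata dimension $n$ have asymptotic dimension at most $2n+1$, and Liu and Norin lowered this to the
optimal $n+1$. We give a short self-contained proof of the optimal bound, using neither tree decompositions
nor laminar covers. A coloring with $n+1$ colors is read off from covers of the space, and one additional
color cuts its long monochromatic paths along level sets of Lipschitz functions.
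\end{abstract}

Gromov's \emph{asymptotic dimension}~\cite{gromov} is what becomes of the covering dimension when arbitrarily
fine covers are replaced by arbitrarily coarse ones. For a class of graphs, it is determined by the number of colors
needed to break every fixed power of its members into monochromatic pieces of bounded diameter.
The following results are the closest to our subject.
\begin{itemize}
\item Bonamy et al.~\cite{bonamy} showed that the dimension is at most one if the treewidth is bounded,
and at most two if a minor is excluded.
\item Dvo\v{r}\'ak and Norin~\cite{DN} obtained the bound $2n+1$ for intersection graphs of ``fat'' objects in an
$n$-dimensional space. Davies, Georgakopoulos, Hatzel and McCarty~\cite{DGHM} built on this to treat
intersection graphs of spheres.
\item Liu and Norin~\cite{LN} improved $2n+1$ to $n+1$.
\end{itemize}
The proofs in~\cite{DN} and~\cite{LN} both go through colorings of graphs with tree decompositions.
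We give a direct argument, which is shorter than the proof of the bound $2n+1$ in~\cite{DN} and yields $n+1$.

Here is the Euclidean special case. The \emph{aspect ratio} of a compact convex set is its diameter divided by the
width of the narrowest slab containing it.

\begin{thm}\label{thm-convex}
Let $n\ge 1$ be an integer and let $\alpha\ge 1$. The intersection graphs of compact convex subsets of $\mathbb{R}^n$
with aspect ratio at most $\alpha$ form a class of asymptotic dimension at most $n+1$.
\end{thm}

For the general statement we use the definitions of~\cite{DN}. Let $(X,d)$ be a metric space, and write $B(x,\rho)$
for the closed ball with center $x$ and radius $\rho$. An \emph{$n$-dimensional control function} for $X$ is a function $D$
such that for each $\rho>0$, the space has a cover $\mc{U}_1\cup\dots\cup\mc{U}_{n+1}$ with three properties:
each $\mc{U}_i$ consists of pairwise disjoint sets, all the sets have diameter at most $D(\rho)$, and each ball of radius
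less than $\rho$ lies in one of them. The \emph{Assouad-Nagata dimension} of $X$ is the least $n$ for which $D(\rho)=K\rho$
is such a function for some $K>1$. The \emph{asymptotic dimension} of a class of graphs is the least $n$ for which
its members $G$, with their shortest-path metrics $d_G$, have a common $n$-dimensional control function.

The vertices of the \emph{intersection graph} of a set system are its members, and two of them are adjacent when they meet.
Given $f:\mathbb{R}_+\to\mathbb{Z}_+$, a system of bounded subsets of $X$ is \emph{$f$-space-filling} if, for all
$\rho,s>0$, no ball of radius $\rho$ meets more than $f(\rho/s)$ pairwise disjoint members of diameter at least $s$.
The following theorem is~\cite[Theorem~1.3]{LN}; since $n+1\le 2n+1$, it contains the main theorem of~\cite{DN}.
We allow $n=0$.

\begin{thm}\label{thm-main}
If $(X,d)$ has Assouad-Nagata dimension $n$ and $f:\mathbb{R}_+\to\mathbb{Z}_+$ is any function, then the intersection
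graphs of $f$-space-filling systems in $X$ form a class of asymptotic dimension at most $n+1$.
\end{thm}

Theorem~\ref{thm-convex} follows much as in~\cite{DN}. Suppose that a compact convex set of aspect ratio at most $\alpha$ and
diameter at least $s$ meets $B(x,\rho)$. Shrink it to diameter $s$ towards a point of the intersection.
The resulting subset lies in $B(x,\rho+s)$, and by John's ellipsoid theorem it contains a ball of radius $s/(2\alpha n)$.
Comparing volumes, at most $(2\alpha n(\rho/s+1))^n$ such sets are pairwise disjoint. As $\mathbb{R}^n$ has
Assouad-Nagata dimension $n$, Theorem~\ref{thm-main} applies.

Our proof of Theorem~\ref{thm-main} quotes no result other than Tychonoff's theorem, but it does borrow several ideas.
\begin{itemize}
\item Lemma~\ref{lem-pack}(a) is a version of~\cite[Lemma~6]{DN}. Coloring each object by means of a cover at its own scale
is also from~\cite{DN}, and the use of covers at geometrically spaced scales goes back at least to Lang and
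Schlichenmaier~\cite{LS}. In~\cite{DN} the covers are trimmed to laminar systems, which are then turned into tree
decompositions. We use the covers as they are.
\item Cutting along bounded pieces, and recursing at a coarser scale on what lies between the cuts, is the plan of the
treewidth argument in~\cite{bonamy}, adapted in~\cite{DN}. There the recursion ends because the bags shrink.
Here it ends because of a pigeonhole argument, Lemma~\ref{lem-pack}(b), and no precoloring has to be extended.
\item Cutting different colors at different levels of a Lipschitz function is a device familiar from Hurewicz-type
theorems; see~\cite{BDLM}.
\end{itemize}

Section~\ref{sec-pack} extracts what we need from the space-filling condition. Section~\ref{sec-color} defines the first
$n+1$ colors and Section~\ref{sec-sweep} the last one. Section~\ref{sec-end} translates the coloring into a control function.

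\section{Space-filling and neighborhoods}\label{sec-pack}

In Sections~\ref{sec-pack}--\ref{sec-sweep}, $X$, $n$ and $f$ are as in Theorem~\ref{thm-main}, $k=f(1)$, and $G$ is the
intersection graph of a finite $f$-space-filling system $V$. Thus each vertex is a subset of $X$.
We assume that no component of $G$ is complete. In particular each $v\in V$ is non-empty, and we fix a point $x_v\in v$.
For an integer $t\ge 0$, let
$$\sigma_t(v)=\diam\bigcup\{u\in V: d_G(u,v)\le t\}.$$
This is non-decreasing in $t$. It is positive for $t\ge 1$, as otherwise $v$ and all its neighbors would equal $\{x_v\}$
and form a complete component. Directly from the definition,
\begin{equation}\label{eq-sigma}
d_G(u,v)\le a\quad\text{implies}\quad d(x_u,x_v)\le\sigma_a(v)\quad\text{and}\quad\sigma_t(u)\le\sigma_{t+a}(v).
\end{equation}
The next lemma says that few far-apart vertices with large neighborhoods can be close together in $X$.
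It is essential that the bound in (b) does not depend on $t$.

\begin{lem}\label{lem-pack}
Let $t\ge 1$ be an integer, let $x\in X$ and let $\rho,s>0$. Let $Z$ be a set of vertices at pairwise distance more than
$2t+1$ in $G$, such that $x_v\in B(x,\rho)$ and $\sigma_t(v)\ge s$ for all $v\in Z$. Then
\begin{enumerate}
\item[(a)] $|Z|\le f\bigl((2t+1)\rho/s+t\bigr)$, and
\item[(b)] if $s\ge 2^{(k+1)t+3}\rho$, then $|Z|\le k$.
\end{enumerate}
\end{lem}
\begin{proof}
In both parts we choose, for each $v\in Z$, a vertex at distance at most $t$ from $v$. The chosen vertices are distinct and
non-adjacent, so they are pairwise disjoint sets.

(a) Some vertex at distance at most $t$ from $v$ has diameter at least $s'=s/(2t+1)$. Choose one closest to $v$.
The at most $t$ sets preceding it on a shortest path from $v$ have diameter less than $s'$, so it meets $B(x,\rho+ts')$.
Hence $|Z|\le f(\rho/s'+t)$.

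(b) Otherwise we may assume $|Z|=k+1$. Let $m=(k+1)t$. For each $v\in Z$, some path of length at most $t$ leads from $v$ to a
set containing a point outside $B(x,2^{m+1}\rho)$. Mark $x_v$, then a common point of each two consecutive sets of the path,
and finally that outside point. At most $m$ marked points lie in $B(x,2^{m+1}\rho)\setminus B(x,\rho)$. So for some
$i\in\{0,\dots,m\}$, the annulus $B(x,2^{i+1}\rho)\setminus B(x,2^i\rho)$ contains no marked point. On each path, choose a set
containing marked points on both sides of this annulus. These $k+1$ sets meet $B(x,2^i\rho)$ and have diameter at least $2^i\rho$,
contradicting $k=f(1)$.
\end{proof}

\section{Covers and monochromatic paths}\label{sec-color}

Let $\rho\mapsto K\rho$ be an $n$-dimensional control function for $X$, let $\lambda=4K+4$ and $C=\lambda^2$, and fix an integer
$r\ge C+1$. An \emph{$r$-path} is a non-empty finite sequence of distinct vertices in which consecutive vertices are at distance at most
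$r$ in $G$. Its \emph{$G$-diameter} is the largest distance in $G$ between two of its vertices.
We first control the extent of monochromatic $r$-paths in $X$.

\begin{lem}\label{lem-base}
There is a coloring $c:V\to\{1,\dots,n+1\}$ such that every monochromatic $r$-path $P$ satisfies
$\diam\{x_v:v\in P\}\le C\max_{v\in P}\sigma_r(v)$.
\end{lem}
\begin{proof}
For each $\ell\in\mathbb{Z}$, take a cover $\mc{U}^\ell_1\cup\dots\cup\mc{U}^\ell_{n+1}$ provided by the control function for
$\rho=4\lambda^\ell$. The \emph{level} of a vertex $v$ is the integer $\ell$ with $\lambda^{\ell-1}<\sigma_r(v)\le\lambda^\ell$.
Choose $c(v)$ and $U_v\in\mc{U}^\ell_{c(v)}$ so that $B(x_v,3\lambda^\ell)\subseteq U_v$.

It suffices to show that $\diam\{x_v:v\in P\}\le\lambda^{\ell+1}$, where $\ell$ is the largest level on $P$. We use induction on the
length of $P$. By~\eqref{eq-sigma}, each step of $P$ moves the point $x_v$ by at most $\lambda^\ell$. By induction, the points of any
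subpath avoiding level $\ell$ form a set of diameter at most $\lambda^\ell$. So if $u$ and $v$ are successive vertices of level $\ell$ on $P$,
then $d(x_u,x_v)\le 3\lambda^\ell$. Hence $x_v\in U_u\cap U_v$, and as $c(u)=c(v)$, we get $U_u=U_v$. All points $x_v$ with $v\in P$ are
therefore within $2\lambda^\ell$ of one set of diameter at most $4K\lambda^\ell$, and $(4K+4)\lambda^\ell=\lambda^{\ell+1}$.
\end{proof}

Until Section~\ref{sec-end}, ``monochromatic'' refers to this coloring $c$. Next we define the functions along which we cut.
Let $\delta:X\to[0,\infty)$ be $1$-Lipschitz; we think of it as prescribing a scale at each point.
Let $\tau_\delta(v)$ be the least integer $t\ge 0$ such that
$$\delta(x_v)\le t\,\sigma_t(v).$$
Roughly, this is the number of steps needed to get from $v$ to a set of the prescribed scale. The inequality holds for all
$t\ge\tau_\delta(v)$. If $u$ is a neighbor of $v$ and $t=\tau_\delta(u)$, then~\eqref{eq-sigma} gives
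$\delta(x_v)\le t\sigma_t(u)+\sigma_1(v)\le (t+1)\sigma_{t+1}(v)$. Consequently,
\begin{equation}\label{eq-lip}
|\tau_\delta(u)-\tau_\delta(v)|\le d_G(u,v)\qquad\text{for all }u,v\in V.
\end{equation}

\begin{lem}\label{lem-band}
Let $t$ be a positive integer and let $g(t)=4t\,f\bigl((2t+1)Ct+t\bigr)$. If $\delta:X\to[0,\infty)$ is $1$-Lipschitz, then every
monochromatic $r$-path $P$ on which $r<\tau_\delta\le t$ has $G$-diameter at most $g(t)$.
\end{lem}
\begin{proof}
Choose $u\in P$ with $s=\sigma_r(u)$ maximum. As $\tau_\delta(u)>r$, we have $\delta(x_u)>rs\ge (C+1)s$.
For every $v\in P$, Lemma~\ref{lem-base} gives $x_v\in B(x_u,Cs)$, and thus $t\sigma_t(v)\ge\delta(x_v)>s$.
By Lemma~\ref{lem-pack}(a), at most $p=f((2t+1)Ct+t)$ vertices of $P$ are at pairwise distance more than $2t+1$ in $G$.

Suppose that $d_G(v,v')\ge 4tp$ for some $v,v'\in P$. Along $P$, the distance from $v$ changes in steps of at most $r<t$, so it takes a
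value in $[4ti,4ti+t)$ for each $i\in\{0,\dots,p\}$. This gives $p+1$ vertices at pairwise distance more than $3t\ge 2t+1$, a contradiction.
\end{proof}

\section{Sweeps and the last color}\label{sec-sweep}

We now lower the prescribed scale gradually, making a cut at each stage. Let $R$ be a positive integer, to be chosen below, and let
$L=R+2^{(k+1)R+3}R^2$. Fix a constant function $\delta_0$ so large that $\tau_{\delta_0}>R$ on $V$.
The \emph{sweep} of a set $Y\subseteq V$ is the sequence of $1$-Lipschitz functions $\delta_0,\delta_1,\dots$ given by
$$\delta_{i+1}(x)=\min\Bigl(\{\delta_i(x)/2\}\cup\{d(x,x_w): w\in Y,\ \tau_i(w)\le R\}\Bigr),$$
where $\tau_i$ stands for $\tau_{\delta_i}$. For $v\in Y$, the halving ensures that eventually $\tau_i(v)\le R$, and as soon as this happens,
$\delta_{i+1}(x_v)=0$. Thus for every $v\in Y$,
\begin{equation}\label{eq-sweep}
\begin{gathered}
\text{the sequence }\tau_0(v)\ge\tau_1(v)\ge\cdots\text{ starts above $R$, reaches $0$,}\\
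\text{and has at most one term in }(0,R].
\end{gathered}
\end{equation}
The vertices at which this sequence drops abruptly will be treated recursively. A set $Y'\subseteq Y$ is a \emph{child} of $Y$ if,
for some $i$, we have $\tau_i>L$ and $\tau_{i+1}\le R$ on $Y'$. The \emph{rank} of $Y$ is the largest number of terms in a sequence of non-empty
sets that starts with $Y$ and in which each further set is a child of the preceding one. The empty set has rank $0$.

\begin{lem}\label{lem-rank}
Whatever the value of $R$, every subset of $V$ has rank at most $k+1$.
\end{lem}
\begin{proof}
Suppose that $Y_{j+1}$ is a child of $Y_j$ for $j=0,\dots,k$, and that $v\in Y_{k+1}$. Let $s=\sigma_R(v)$.
Fix $j$, and consider the sweep of $Y_j$ and an index $i$ showing that $Y_{j+1}$ is its child. Then $\delta_i(x_v)>Ls$ and
$\delta_{i+1}(x_v)\le Rs$. Since $L\ge 2R$, halving does not account for this drop. Hence some $w_j\in Y_j$ satisfies $\tau_i(w_j)\le R$ and
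$d(x_v,x_{w_j})\le Rs$. It follows that
$$\sigma_R(w_j)\ge\frac{\delta_i(x_{w_j})}{R}>\frac{(L-R)s}{R}=2^{(k+1)R+3}Rs.$$
By~\eqref{eq-lip}, the distance in $G$ from $w_j$ to $Y_{j+1}$ exceeds $L-R\ge 2R+1$. As $Y_{j+1}$ contains $w_{j+1},\dots,w_k$, the set
$\{w_0,\dots,w_k\}$ contradicts Lemma~\ref{lem-pack}(b) with $t=R$ and $\rho=Rs$.
\end{proof}

Since the rank is bounded independently of $R$, we can choose $R$ large enough for all rounds of the recursion. Let
$$q_{k+1}=r,\qquad q_{j-1}=q_j+g\bigl((2n+4)q_j\bigr)\quad(1\le j\le k+1),\qquad R=(2n+5)q_0.$$
Let $D_0=q_0$ and $D_j=D_{j-1}+g(L+r+D_{j-1})$ for $j\ge 1$. None of these numbers depends on $G$.

A set $Y$ is \emph{$q$-dense} in an $r$-path $P$ if every subpath of $P$ with no inner vertex in $Y$ has $G$-diameter at most $q$.

\begin{lem}\label{lem-cut}
Let $0\le j\le k+1$. Every set $Y\subseteq V$ of rank at most $j$ has a subset $A$ such that
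\begin{enumerate}
\item[(a)] every $r$-path contained in $A$ has $G$-diameter at most $g(R)$, and
\item[(b)] every monochromatic $r$-path that avoids $A$ and in which $Y$ is $q_j$-dense has $G$-diameter at most $D_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $j$. If $j=0$, then $Y$ is empty and $A=\emptyset$ works. Let $j\ge 1$, write $q=q_j\ge r$, and consider the sweep of $Y$.
For $i\ge 0$, define
\begin{align*}
F_i&=\{v\in Y: (2c(v)+1)q<\tau_i(v)\le (2c(v)+2)q\},\\
Y_i&=\{v\in Y: \tau_i(v)>L\text{ and }\tau_{i+1}(v)\le 2q\}.
\end{align*}
Each $Y_i$ is a child of $Y$, so it has rank at most $j-1$, and induction provides a set $A_i\subseteq Y_i$. Let $A=\bigcup_i (F_i\cup A_i)$.

(a) Let $u,v\in A$ with $d_G(u,v)\le r$. Suppose that $v\in F_i$. Then $2q<\tau_i(u)\le R$ by~\eqref{eq-lip}. So by~\eqref{eq-sweep},
$u$ lies in no $Y_h$, and in no $F_h$ with $h\ne i$. Hence $u\in F_i$, and $|\tau_i(u)-\tau_i(v)|\le q$ forces $c(u)=c(v)$.
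Moreover, we cannot have $v\in Y_i$ and $u\in Y_h$ with $i<h$, since then $\tau_h(v)\le 2q$ and $\tau_h(u)>L\ge 3q$.

Thus an $r$-path in $A$ either lies in a single $A_i$, or is monochromatic and lies in a single $F_i$.
In the first case the induction hypothesis applies. In the second, $r<\tau_i\le R$ on the path and Lemma~\ref{lem-band} applies.

(b) Let $P$ be such an $r$-path, of color $a$. We may assume that $P$ meets $Y$, as otherwise its $G$-diameter is at most $q\le D_j$.
Successive vertices of $P\cap Y$ are at distance at most $q$ and avoid $F_i$. So for each $i$, the values of $\tau_i$ on $P\cap Y$ lie all above
or all below the interval $((2a+1)q,(2a+2)q]$. By~\eqref{eq-sweep}, we can choose $i$ so that they lie above it for $\tau_i$ and below it for $\tau_{i+1}$.
Every vertex of $P$ is within distance $q$ of $P\cap Y$, and thus
$$\tau_i>r\quad\text{and}\quad\tau_{i+1}\le (2n+4)q\quad\text{on }P.$$

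We claim that $Y_i$ is $q_{j-1}$-dense in every subpath $P'$ of $P$ on which $\tau_i>L$. Let $S$ be a subpath of $P'$ with no inner vertex in $Y_i$.
If $S$ has no inner vertex in $Y$, its $G$-diameter is at most $q$. Otherwise each vertex of $S$ is within distance $q$ of an inner vertex $y$ of $S$ that belongs to $Y$,
and $\tau_{i+1}(y)>2q$ because $y\notin Y_i$. Then $r<\tau_{i+1}\le (2n+4)q$ on $S$, and Lemma~\ref{lem-band} bounds the $G$-diameter of $S$ by $g((2n+4)q)$.
This proves the claim.

As $P$ avoids $A_i$, every such $P'$ has $G$-diameter at most $D_{j-1}$ by the induction hypothesis. If $\tau_i>L$ on all of $P$, we are done.
If not, each maximal such $P'$ is next to a vertex of $P$ with $\tau_i\le L$. Hence $r<\tau_i\le L+r+D_{j-1}$ on $P$, and Lemma~\ref{lem-band} shows
that $P$ has $G$-diameter at most $D_j$.
\end{proof}

\section{The bound on the asymptotic dimension}\label{sec-end}

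\begin{proof}[Proof of Theorem~\ref{thm-main}]
Given $\rho>0$, choose an integer $r\ge\max(2\rho,C+1)$, and let $D=\max(g(R),D_{k+1})$ with the constants of Section~\ref{sec-sweep}.
Let $G$ be the intersection graph of an $f$-space-filling system $V$ in $X$. We claim that $V$ can be colored with $n+2$ colors so that
all monochromatic $r$-paths have $G$-diameter at most $D$.

Suppose first that $G$ is finite. Complete components may be colored arbitrarily, so assume that there are none.
By Lemma~\ref{lem-rank}, we can apply Lemma~\ref{lem-cut} with $Y=V$ and $j=k+1$. Give the vertices of $A$ the color $n+2$, and color the others by $c$.
Since $V$ is $r$-dense in every $r$-path, this coloring is as claimed.

If $G$ is infinite, then any finite set of its vertices lies in a finite induced subgraph that preserves their mutual distances.
So for any finitely many $r$-paths of $G$-diameter more than $D$, some coloring makes none of them monochromatic. The claim follows by Tychonoff's theorem.

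Partition $V$ into classes, with two vertices in the same class when a monochromatic $r$-path joins them. Distinct classes of the same color are at
distance more than $r\ge 2\rho$, so their $\rho$-neighborhoods in $G$ are disjoint. These neighborhoods have diameter at most $D+2\rho$, and each ball of
radius $\rho$ lies in one of them. As $D$ depends only on $\rho$, $n$, $K$ and $f$, we have found an $(n+1)$-dimensional control function for the whole class.
\end{proof}

\end{document}
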